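\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\FR}{\operatorname{FR}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\m}{^{-1}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmspecial}{Theorem}
\newtheorem{corspecial}[thmspecial]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Outer automorphism groups of Coxeter groups]{Outer automorphism groups of Coxeter groups: normal series and boundary amenability}
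\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the automorphism group and the outer automorphism group of every finitely generated Coxeter group are boundary amenable. These groups, and all of their subgroups, therefore satisfy the Novikov conjecture.

This was known, by work of Fioravanti, for Coxeter groups that are virtually compact special. Our proof uses finite subgroups in place of cube complexes, and applies to a much larger class of groups acting with a strict fundamental domain, including all chamber-transitive lattices on buildings. For each such group we construct a normal series that reduces the problem to a theorem of Bestvina, Guirardel and Horbez on free products.
\end{abstract}

\maketitle

A \emph{Coxeter group} $W$ is given by a generating set $S$ of involutions, together with relations $(st)^{m_{st}}=1$ for some of the pairs $s,t\in S$. We always take $S$ to be finite. When every $m_{st}$ that occurs is equal to $2$, the group is called \emph{right-angled}.

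Much is known about $\Out(W)$ in the right-angled case, but few results hold for all Coxeter groups. Carette showed that $\Out(W)$ is always residually finite and virtually torsion-free \cite{Carette}. Finite generation was established only recently, by Fioravanti, as a consequence of his proof of the Twist Conjecture \cite{FioTwist}.

The property that concerns us here is boundary amenability, also called exactness or Property A. A countable group $\Gamma$ is \emph{boundary amenable} if it acts by homeomorphisms on a non-empty compact Hausdorff space $B$ for which there are continuous maps $\mu_n\colon B\to\operatorname{Prob}(\Gamma)$ with
\[
\sup_{b\in B}\|\mu_n(\gamma b)-\gamma\mu_n(b)\|_1\longrightarrow 0\qquad\text{for all }\gamma\in\Gamma .
\]
By work of Yu, Higson--Roe and Higson, it implies the Novikov conjecture on higher signatures \cite{Yu,HR,Higson}.

Boundary amenability is known for Coxeter groups themselves \cite{DJ}, for linear groups \cite{GHW}, and for mapping class groups \cite{Ham,Kida}. Bestvina, Guirardel and Horbez proved it for $\Out(F_n)$, for the outer automorphism groups of right-angled Artin groups, and for groups of automorphisms of free products \cite{BGH}. Fioravanti then proved it for $\Out(G)$ whenever $G$ is virtually the fundamental group of a compact special cube complex \cite{FioGrowth}. By \cite{NR,CM,HW}, his theorem applies to the Coxeter groups with no irreducible affine parabolic subgroup of rank at least three. For a general Coxeter group the special cube complexes of Haglund and Wise need not be compact, and the existence of a compact one is described as wide open in \cite[Section 1]{FioTwist}.

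We obtain boundary amenability with no restriction on $W$.

\begin{thmspecial}\label{thms:coxeter}
Let $W$ be a finitely generated Coxeter group.

Then $\Aut(W)$ and $\Out(W)$ are boundary amenable.
\end{thmspecial}

Since the property passes to subgroups, this has the following consequence.

\begin{corspecial}\label{cors:novikov}
Every subgroup of $\Aut(W)$ or of $\Out(W)$ satisfies the Novikov conjecture.
\end{corspecial}

The proof needs only a few features of the action of $W$ on its Davis complex. Call a simplicial action of a group $G$ on a simplicial complex $X$ \emph{admissible} if
\begin{itemize}
\item the stabilizer of each point is finite;
\item there is a finite \emph{strict fundamental domain}, that is, a finite subcomplex $Y$ containing exactly one point of each orbit;
\item the fixed set $X^P$ of each finite subgroup $P\le G$, including the trivial one, is non-empty, connected and simply connected.
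\end{itemize}
The last condition is automatic when $X$ has an invariant complete CAT(0) metric.

\begin{thmspecial}\label{thms:general}
Let $G$ be a group with an admissible action.

If $G$ is boundary amenable, then so are $\Aut(G)$ and $\Out(G)$.
\end{thmspecial}

We do not assume that $G$ is cubulated, residually finite or virtually torsion-free. The center of such a group is finite, so the hypothesis on $G$ is also necessary for $\Aut(G)$ to be boundary amenable.

\begin{corspecial}\label{cors:examples}
The groups $\Aut(G)$ and $\Out(G)$ are boundary amenable if either
\begin{enumerate}
\item $G$ has a type-preserving, chamber-transitive action with finite chamber stabilizers on a locally finite building of finite rank; or
\item $G$ acts by simplicial isometries on a complete CAT(0) simplicial complex, with finite stabilizers and a finite strict fundamental domain.
\end{enumerate}
\end{corspecial}

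Part (2) uses the boundary amenability of CAT(0) groups, from the recent preprint \cite{Hadamard}. Nothing else in the paper depends on that preprint.

For right-angled Artin groups, the argument of \cite{BGH} reduces to free products by means of the restriction and projection maps of Charney and Vogtmann \cite{CV}, which go to the stars and links of vertices. Sale and Susse extended these maps to graph products of finitely generated abelian groups, and so to right-angled Coxeter groups \cite{SS}. Day and Wade used restriction maps to build a subnormal series for the outer automorphism group of a right-angled Artin group, in which free products contribute \emph{Fouxe-Rabinovitch groups} \cite{DW}.

We also use restriction maps, but with the role of a vertex played by an arbitrary finite subgroup $P$, and that of its link by $N_G(P)/P$. Since finite subgroups are permuted by all automorphisms, we never need a generating set for $\Out(G)$. The outcome is the following description, whose terms are defined in Section~\ref{sec:prelim}.

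\begin{thmspecial}\label{thms:series}
Let $G$ be a group with an admissible action. Then $\Out(G)$ has normal subgroups
\[
1=\cO_1\le\cO_2\le\cdots\le\cO_m ,
\]
with $\cO_m$ of finite index, such that each $\cO_{k+1}/\cO_k$ embeds in a finite direct product of groups $\Lambda_P$, indexed by the conjugacy classes of subgroups $P\le G$ of order $k$.

Each $\Lambda_P$ is commensurable up to finite kernels with a subgroup of a Fouxe-Rabinovitch group whose factors have the form $(N_i/P)\ast\Z_2$, where $P\le N_i\le N_G(P)$.
\end{thmspecial}

Section~\ref{sec:prelim} collects the results we quote and defines the restriction maps. In Section~\ref{sec:split} we decompose each group $N_G(P)/P$ as a free product. Theorem~\ref{thms:series} is proved in Section~\ref{sec:amalg}, and the remaining statements are deduced from it in Section~\ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

For a subgroup $H$ of $G$, we write $N(H)$ and $C(H)$ for its normalizer and centralizer in $G$. We set $\ad_g(x)=gxg\m$. An automorphism $\phi$ of $G$ is \emph{inner on $H$} if it agrees on $H$ with $\ad_g$ for some $g\in G$. This depends only on the outer class of $\phi$ and the conjugacy class of $H$, so we apply the term to outer automorphisms too.

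\subsection{Boundary amenability}

Two groups $A_1,A_2$ are \emph{commensurable up to finite kernels} if there are finite index subgroups $A_i'\le A_i$ and finite normal subgroups $E_i\lhd A_i'$ with $A_1'/E_1\cong A_2'/E_2$.

\begin{lem}\label{lem:permanence}
The class of boundary amenable countable groups contains all finite groups and all countable free groups. It is closed under taking subgroups, under extensions, and under commensurability up to finite kernels.
\end{lem}

These facts are standard; see \cite{KW} and \cite[Chapter 5]{BO}. The last of them follows from the coarse invariance of Property A, which is equivalent to boundary amenability by \cite{HR}.

It follows that the class is closed under finite direct products. It also contains $A\ast\Z_2$ whenever it contains $A$, since the map $A\ast\Z_2\to A\times\Z_2$ has free kernel.

\subsection{Free products}

Let $A=A_1\ast\cdots\ast A_r\ast F$, where the $A_i$ are countable groups and $F$ is free of finite rank. The $A_i$ need not be freely indecomposable. The \emph{Fouxe-Rabinovitch group} with factors $A_1,\ldots,A_r$ is the group
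\[
\FR(A;A_1,\ldots,A_r)\le\Out(A)
\]
of outer automorphisms that are inner on each $A_i$.

\begin{thm}[Bestvina--Guirardel--Horbez {\cite[Theorem 1.5]{BGH}}]\label{thm:BGH}
If every $A_i$ is boundary amenable, then $\FR(A;A_1,\ldots,A_r)$ is boundary amenable.
\end{thm}

\subsection{Strict fundamental domains}

From now until the end of Section~\ref{sec:amalg}, we fix an admissible action of $G$ on $X$, with strict fundamental domain $Y$.

Every simplex of $X$ lies in a translate of $Y$, because its barycenter does. As a translate of $Y$ meets each orbit only once, we have the following.
\begin{equation}\label{eq:strict}
\text{If $\sigma$ and $h\sigma$ are both simplices of $gY$, then $h$ fixes $\sigma$ pointwise.}
\end{equation}
In particular, the stabilizer $G_\sigma$ of a simplex fixes it pointwise. Hence $G_\sigma\le G_\tau$ whenever $\tau$ is a face of $\sigma$, and $X^P$ is the subcomplex formed by the simplices $\sigma$ with $P\le G_\sigma$.

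\begin{lem}\label{lem:finiteness}
The group $G$ has finitely many conjugacy classes of finite subgroups. Moreover, for each finite subgroup $P$:
\begin{enumerate}
\item $N(P)$ has finitely many orbits on the finite subgroups containing $P$;
\item $N(P)$ has finitely many orbits on the simplices of $X^P$;
\item $N(P)$ is finitely generated.
\end{enumerate}
\end{lem}

\begin{proof}
A finite subgroup fixes a vertex, so it is conjugate into the stabilizer of one of the finitely many vertices of $Y$. This gives the first statement.

If $g\m Pg=h\m Ph$, then $h\in N(P)g$. So for any finite subgroup $Q$, the set $\{g\in G : P\le gQg\m\}$ is a finite union of cosets $N(P)g$. Letting $Q$ run over representatives of the conjugacy classes of finite subgroups gives (1). Letting it run over the stabilizers of simplices of $Y$ gives (2). Finally, $N(P)$ acts on the connected complex $X^P$ with finite stabilizers and finitely many orbits of simplices, which gives (3).
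\end{proof}

Thus $G=N(1)$ is finitely generated. Its finite subgroups have bounded order, so each lies in a maximal one.

\begin{lem}\label{lem:same translate}
Let $\tau$ be a face of $\sigma$, with $G_\tau=G_\sigma$. Then a translate of $Y$ contains $\tau$ if and only if it contains $\sigma$.
\end{lem}

\begin{proof}
It suffices to show that $\tau\subseteq Y$ implies $\sigma\subseteq Y$. Choose $h$ with $h\sigma\subseteq Y$. Then $\tau$ and $h\tau$ both lie in $Y$, so $h\in G_\tau=G_\sigma$ by \eqref{eq:strict}. Hence $\sigma=h\sigma\subseteq Y$.
\end{proof}

\begin{lem}\label{lem:maximal}
If $R$ is a maximal finite subgroup of $G$, then $N(R)=R$. In particular, $C(R)$ is finite.
\end{lem}

\begin{proof}
By maximality, every simplex of $X^R$ has stabilizer $R$. Since $X^R$ is non-empty and connected, Lemma~\ref{lem:same translate} shows that it lies in a single translate of $Y$. The group $N(R)$ preserves $X^R$, so by \eqref{eq:strict} it fixes each simplex of $X^R$. Hence $N(R)\le R$.
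\end{proof}

\subsection{Restriction maps}

For Coxeter groups, controlling automorphisms through their effect on finite subgroups is a standard device; see \cite{HRT,Carette}.

\begin{defn}
Let $\Out^0(G)$ be the group of outer automorphisms that are inner on every finite subgroup of $G$.
\end{defn}

\begin{lem}\label{lem:Out0}
The subgroup $\Out^0(G)$ is normal and of finite index in $\Out(G)$.
\end{lem}

\begin{proof}
Let $Q_1,\ldots,Q_s$ represent the conjugacy classes of finite subgroups. By Lemma~\ref{lem:finiteness}, each set $\Hom(Q_j,G)/G$ of conjugacy classes of homomorphisms is finite. The group $\Out(G)$ acts on their disjoint union by composition, and $\Out^0(G)$ is the kernel of this action.
\end{proof}

\begin{defn}
For a finite subgroup $P$, let $L_P$ be the subgroup of $G$ generated by $N(P)$ and all the finite subgroups containing $P$.
\end{defn}

Every $\Phi\in\Out^0(G)$ has a representative $\phi$ with $\phi(P)=P$, and such a representative satisfies $\phi(L_P)=L_P$. Two such representatives differ by $\ad_n$ for some $n\in N(P)\le L_P$. Restricting $\phi$ therefore gives a well-defined homomorphism
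\[
\Res_P\colon\Out^0(G)\to\Out(L_P).
\]
We denote its kernel by $K_P$. If $\Phi$ is inner on $L_P$, then it has a representative that is the identity on $L_P$. So
\begin{equation}\label{eq:kernel}
K_P=\{\Phi\in\Out^0(G) : \Phi\text{ is inner on }L_P\}.
\end{equation}
In particular, $K_P$ depends only on the conjugacy class of $P$. For the trivial subgroup we have $L_1=G$ and $K_1=1$.

\begin{rem}
Suppose $G$ is a right-angled Coxeter group and $P$ is generated by a vertex $v$ of the defining graph. Then $L_P=N(P)$ is generated by the star of $v$, and $N(P)/P$ is the Coxeter group on the link of $v$. So $\Res_P$ is a restriction to a star, of the kind used in \cite{CV,SS}.
\end{rem}

\section{Splitting the normalizers}\label{sec:split}

In this section $P$ is a fixed finite subgroup. We write $N=N(P)$ and $\bar N=N/P$, and use bars for images in $\bar N$.

Let $\cF_P$ be the set of finite subgroups that \emph{properly} contain $P$. A \emph{component} of $\cF_P$ is a class of the equivalence relation on $\cF_P$ generated by inclusion. The group $N$ permutes the components by conjugation, and we write $N_\Omega$ for the stabilizer of a component $\Omega$. It contains $P$. Our goal is the following.

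\begin{prop}\label{prop:free product}
There are representatives $\Omega_1,\ldots,\Omega_r$ for the $N$--orbits of components of $\cF_P$, and a free subgroup $F\le\bar N$ of finite rank, such that
\[
\bar N=\bar N_{\Omega_1}\ast\cdots\ast\bar N_{\Omega_r}\ast F .
\]
\end{prop}

Some of these factors may be trivial. If $P$ is maximal, then $r=0$ and $\bar N=1$.

\subsection{Regular and singular simplices}

Call a simplex $\sigma$ of $X^P$ \emph{regular} if $G_\sigma=P$, and \emph{singular} otherwise. The singular simplices form the subcomplex $\bigcup_{Q\in\cF_P}X^Q$. The next lemma is a simple case of the familiar comparison between a singular set and a poset of finite subgroups (cf.\ \cite[Chapter IX]{Brown}).

\begin{lem}\label{lem:components}
The sets $X_\Omega=\bigcup_{Q\in\Omega}X^Q$, for $\Omega$ a component of $\cF_P$, are non-empty, connected and pairwise disjoint.
\end{lem}

\begin{proof}
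Each $X^Q$ is non-empty and connected, and $X^{Q'}\subseteq X^Q$ when $Q\le Q'$. So $X_\Omega$ is non-empty and connected. If $x\in X_\Omega\cap X_{\Omega'}$, then the finite group $G_x$ contains a member of $\Omega$ and a member of $\Omega'$, so $\Omega=\Omega'$.
\end{proof}

The face relation generates an equivalence relation on the set of regular simplices, and we call its classes \emph{strata}. They are akin to the blocks of Petrosyan and Prytu\l a \cite{PP}.

\begin{lem}\label{lem:strata}
The group $\bar N$ permutes the strata freely.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:same translate}, all the simplices of a stratum $D$ lie in one translate of $Y$. If $n\in N$ preserves $D$, then by \eqref{eq:strict} it fixes these simplices. They are regular, so $n\in P$.
\end{proof}

\subsection{The tree}

Let $T$ be the bipartite simplicial graph whose vertices are the strata and the components of $\cF_P$. A stratum $D$ is adjacent to a component $\Omega$ when some simplex of $D$ has a face in $X_\Omega$. The group $\bar N$ acts on $T$, preserving the two types of vertex.

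\begin{lem}\label{lem:tree}
The graph $T$ is a tree, and $T/\bar N$ is finite.
\end{lem}

\begin{proof}
Let $X'$ be the barycentric subdivision of $X^P$, so that the vertices of $X'$ are the simplices of $X^P$. Send each regular simplex to its stratum, and each singular simplex to the unique $\Omega$ for which it lies in $X_\Omega$.

Consider a chain $\sigma_0\subset\cdots\subset\sigma_d$ in $X^P$. Its singular members form an initial segment, and lie in a single $X_\Omega$. Its regular members lie in a single stratum $D$. If both kinds occur, then $D$ is adjacent to $\Omega$. We have therefore defined an $N$--equivariant simplicial map $f\colon X'\to T$, which is onto both the vertices and the edges of $T$. It follows that $T$ is connected and, by Lemma~\ref{lem:finiteness}, that $T/\bar N$ is finite.

The preimage of each vertex of $T$ is connected. For strata this holds by definition, and for components it is Lemma~\ref{lem:components}. Given a closed edge path in $T$, we may thus lift each of its edges to $X'$, and join consecutive lifts inside the preimages of vertices. The result is a loop in $X'$ whose image is homotopic to the given path. As $X'$ is simply connected, so is $T$.
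\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free product}]
By Lemma~\ref{lem:tree}, $\bar N$ acts on a tree without inversions and with finite quotient. By Lemma~\ref{lem:strata}, the strata have trivial stabilizers, and hence so do all the edges. Lift a maximal subtree of $T/\bar N$ to $T$, and let $\Omega_1,\ldots,\Omega_r$ be the components that occur as vertices of the lift. Bass--Serre theory now gives the decomposition.
\end{proof}

\subsection{The groups $L_\Omega$}

For a component $\Omega$ of $\cF_P$, let $L_\Omega$ be the subgroup of $G$ generated by $N_\Omega$ and the members of $\Omega$.

\begin{lem}\label{lem:L Omega}
Each $L_\Omega$ is finitely generated, and $C(L_\Omega)$ is finite. The group $L_P$ is generated by $N$ and $L_{\Omega_1},\ldots,L_{\Omega_r}$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:free product}, $\bar N_\Omega$ is a retract of the finitely generated group $\bar N$. So $N_\Omega$ is finitely generated. An element of $N$ that conjugates one member of $\Omega$ to another lies in $N_\Omega$. By Lemma~\ref{lem:finiteness}, it follows that $N_\Omega$ has finitely many orbits on $\Omega$. Hence $L_\Omega$ is finitely generated.

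Since $\Omega$ has a maximal finite subgroup among its members, $C(L_\Omega)$ is finite by Lemma~\ref{lem:maximal}. The last statement holds because every member of $\cF_P$ is $N$--conjugate to a member of some $\Omega_i$.
\end{proof}

\section{The amalgamated restriction}\label{sec:amalg}

\subsection{The normal series}

We apply the maps $\Res_P$ in decreasing order of $|P|$. For $k\ge1$ and for a finite subgroup $P$, put
\[
\cO_k=\bigcap_{k\le|Q|<\infty}K_Q,\qquad K_P^+=\bigcap_{Q\in\cF_P}K_Q,\qquad \Lambda_P=\Res_P(K_P^+).
\]
Here an empty intersection is taken to be $\Out^0(G)$.

\begin{lem}\label{lem:series}
The groups $\cO_k$ form an increasing sequence of normal subgroups of $\Out(G)$, with $\cO_1=1$ and $\cO_m=\Out^0(G)$ for large $m$. For each $k$ there is an exact sequence
\[
1\to\cO_k\to\cO_{k+1}\to\prod_P\Lambda_P ,
\]
where $P$ runs over representatives of the conjugacy classes of subgroups of order $k$.
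\end{lem}

\begin{proof}
Any automorphism of $G$ permutes the groups $L_Q$ with $|Q|\ge k$, so normality follows from \eqref{eq:kernel} and Lemma~\ref{lem:Out0}. We have $\cO_1\le K_1=1$, and $\cO_m=\Out^0(G)$ once $m$ exceeds the order of every finite subgroup.

If $|P|=k$, then $\cO_{k+1}\le K_P^+$. So the product of the maps $\Res_P$ sends $\cO_{k+1}$ into $\prod_P\Lambda_P$. Its kernel is $\cO_k$, because $K_P$ depends only on the conjugacy class of $P$.
\end{proof}

It remains to describe $\Lambda_P$. For the rest of the section we fix $P$ and keep the notation of Section~\ref{sec:split}.

\subsection{Rigidity on a component}

An element of $K_P^+$ is inner on $L_Q$ for every $Q\in\cF_P$, but the conjugating element may vary with $Q$. We show that, after passing to a finite index subgroup, one conjugating element serves for a whole component.

\begin{prop}\label{prop:rigid}
Let $\Omega$ be a component of $\cF_P$. The elements of $K_P^+$ that are inner on $L_\Omega$ form a subgroup of finite index in $K_P^+$.
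\end{prop}

\begin{proof}
The group $K_P^+$ acts on $\Hom(L_\Omega,G)/G$, and the elements in question form the stabilizer of the class of the inclusion. We must show that this class has a finite orbit.

Fix a maximal finite subgroup $R_0\in\Omega$. Let $\cA$ be the set of automorphisms of $G$ that are the identity on $R_0$ and whose outer class lies in $K_P^+$. Every element of $K_P^+$ is inner on $R_0$, so it has a representative in $\cA$. It is therefore enough to show that the elements of $\cA$ have only finitely many restrictions to $L_\Omega$.

We first claim that they have only finitely many restrictions to each maximal finite subgroup $R\in\Omega$. Join $R_0$ to $R$ by a sequence in $\Omega$ whose consecutive terms are comparable, and enlarge each term to a maximal finite subgroup. This gives maximal finite subgroups $R_0,R_1,\ldots,R_s=R$ such that each
\[
Q_j=R_{j-1}\cap R_j
\]
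lies in $\cF_P$. Let $\phi\in\cA$. Its class lies in $K_{Q_j}$, and $L_{Q_j}$ contains both $R_{j-1}$ and $R_j$. By \eqref{eq:kernel}, there is a single $g\in G$ such that $\phi=\ad_g$ on $R_{j-1}$ and on $R_j$. The restriction of $\phi$ to $R_{j-1}$ determines the coset $gC(R_{j-1})$, which is finite by Lemma~\ref{lem:maximal}. So it leaves only finitely many possibilities for the restriction of $\phi$ to $R_j$. The claim follows by induction on $j$.

Every member of $\Omega$ lies in a maximal one. Hence, if $x$ is an element of a member of $\Omega$, the set $\{\phi(x):\phi\in\cA\}$ is finite.

Now let $n\in N_\Omega$. Then $R=nR_0n\m$ is a maximal finite subgroup belonging to $\Omega$, and for $\phi\in\cA$ we have
\[
\phi(nxn\m)=\phi(n)\,x\,\phi(n)\m\qquad\text{for all }x\in R_0 .
\]
So the restriction of $\phi$ to $R$ determines the finite coset $\phi(n)C(R_0)$. By the claim, the set $\{\phi(n):\phi\in\cA\}$ is finite.

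By Lemma~\ref{lem:L Omega}, $L_\Omega$ is generated by finitely many elements of the two kinds just considered. This completes the proof.
\end{proof}

From now on we abbreviate $N_i=N_{\Omega_i}$ and $L_i=L_{\Omega_i}$. Let $K$ be the group of elements of $K_P^+$ that are inner on each of $L_1,\ldots,L_r$. By Proposition~\ref{prop:rigid}, $\Res_P(K)$ has finite index in $\Lambda_P$.

\subsection{The extended free product}

An element of $K$ induces an element of $\FR(\bar N;\bar N_1,\ldots,\bar N_r)$. This can lose an infinite amount of information. For instance, if $\bar N_i$ is trivial, then the element that conjugates $L_i$ is forgotten. We record these elements by adjoining one new involution for each $i$. Auxiliary generators are used in a similar way in the relative cone graph of \cite{DW} and the extended graph of \cite{SS}.

Let $t_1,\ldots,t_r$ be new generators of order two, and put
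\[
\hat N=\bar N\ast\grp{t_1}\ast\cdots\ast\grp{t_r},\qquad \hat N_i=\bar N_i\ast\grp{t_i}.
\]
By Proposition~\ref{prop:free product}, we have $\hat N=\hat N_1\ast\cdots\ast\hat N_r\ast F$.

\begin{defn}
Let $\cD$ be the set of tuples $(\phi;g_1,\ldots,g_r)$ such that
\begin{itemize}
\item $\phi$ is an automorphism of $G$ with $\phi(P)=P$, whose outer class lies in $K$;
\item $g_i\in G$, and $\phi=\ad_{g_i}$ on $L_i$, for each $i$.
\end{itemize}
\end{defn}

Since $P\le L_i$, each $g_i$ lies in $N$. If $\phi=\ad_{g_i}$ and $\psi=\ad_{h_i}$ on $L_i$, then $\phi\psi=\ad_{\phi(h_i)g_i}$ on $L_i$. So we may define a product on $\cD$ by
\[
\bigl(\phi;(g_i)\bigr)\cdot\bigl(\psi;(h_i)\bigr)=\bigl(\phi\psi;(\phi(h_i)g_i)\bigr).
\]
This product is associative, has identity $(\mathrm{id};1,\ldots,1)$, and the inverse of $(\phi;(g_i))$ is $(\phi\m;(\phi\m(g_i\m)))$. Thus $\cD$ is a group.

We use two homomorphisms defined on $\cD$. The first is
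\[
\alpha\colon\cD\to\Lambda_P,\qquad (\phi;(g_i))\mapsto\Res_P([\phi]),
\]
whose image is $\Res_P(K)$.

For the second, let $d=(\phi;(g_i))$, and let $\bar\phi$ be the automorphism of $\bar N$ induced by $\phi$. Define an endomorphism $\hat d$ of $\hat N$ by
\[
\hat d(x)=\bar\phi(x)\quad(x\in\bar N),\qquad \hat d(t_i)=\bar g_it_i\bar g_i\m .
\]
The formula for the product shows that $d\mapsto\hat d$ is multiplicative, and it preserves the identity. Hence each $\hat d$ is an automorphism. As $N_i\le L_i$, it agrees with $\ad_{\bar g_i}$ on $\hat N_i$. Taking outer classes gives a homomorphism
\[
\beta\colon\cD\to\FR(\hat N;\hat N_1,\ldots,\hat N_r).
\]

For $n\in N$, the tuple $\delta_n=(\ad_n;n,\ldots,n)$ belongs to $\cD$, and $\hat\delta_n=\ad_{\bar n}$. So $\delta_n$ lies in the kernels of both $\alpha$ and $\beta$.

\begin{lem}\label{lem:ker alpha}
The group $\beta(\ker\alpha)$ is finite.
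\end{lem}

\begin{proof}
Let $d=(\phi;(g_i))\in\ker\alpha$. Then $\phi=\ad_n$ on $L_P$ for some $n\in L_P$, and $n\in N$ because $\phi(P)=P$. Replacing $d$ by $\delta_{n\m}d$ does not change $\beta(d)$, so we may assume that $\phi$ is the identity on $L_P$.

Then $\bar\phi$ is the identity, and each $g_i$ lies in $C(L_i)$, which is finite by Lemma~\ref{lem:L Omega}. This leaves finitely many possibilities for $\hat d$.
\end{proof}

\begin{lem}\label{lem:ker beta}
The group $\alpha(\ker\beta)$ is finite.
\end{lem}

\begin{proof}
Let $\rho\colon\hat N\to\bar N$ be the retraction that kills each $t_i$. Let $d=(\phi;(g_i))\in\ker\beta$, so that $\hat d=\ad_y$ for some $y\in\hat N$. Choose $n\in N$ with $\bar n=\rho(y)\m$. Replacing $d$ by $\delta_nd$ does not change $\alpha(d)$, so we may assume that $\rho(y)=1$.

For $x\in\bar N$ we then have
\[
\bar\phi(x)=\rho(\hat d(x))=\rho(yxy\m)=x .
\]
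We also have $yt_iy\m=\bar g_it_i\bar g_i\m$. The centralizer of $t_i$ in the free product $\hat N$ is $\grp{t_i}$, so $\bar g_i\m y\in\grp{t_i}$. Applying $\rho$ gives $\bar g_i=1$.

Thus $\phi(x)\in xP$ for every $x\in N$, and $\phi$ acts on each $L_i$ as conjugation by an element of $P$. Since $N$ is finitely generated and $P$ is finite, there are finitely many possibilities for the restrictions of $\phi$ to $N,L_1,\ldots,L_r$. These subgroups generate $L_P$ by Lemma~\ref{lem:L Omega}, so there are finitely many possibilities for $\alpha(d)$.
\end{proof}

\begin{thm}\label{thm:Lambda}
The group $\Lambda_P$ is commensurable up to finite kernels with a subgroup of $\FR(\hat N;\hat N_1,\ldots,\hat N_r)$.
\end{thm}

\begin{proof}
The subgroup $\alpha(\cD)=\Res_P(K)$ has finite index in $\Lambda_P$. We have isomorphisms
\[
\alpha(\cD)/\alpha(\ker\beta)\;\cong\;\cD/(\ker\alpha\cdot\ker\beta)\;\cong\;\beta(\cD)/\beta(\ker\alpha),
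\]
and the normal subgroups $\alpha(\ker\beta)$ and $\beta(\ker\alpha)$ are finite by Lemmas~\ref{lem:ker beta} and~\ref{lem:ker alpha}. So $\beta(\cD)$ is the required subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thms:series}]
The series is given by Lemma~\ref{lem:series}. Its top term has finite index by Lemma~\ref{lem:Out0}, and the products have finitely many factors by Lemma~\ref{lem:finiteness}. The groups $\Lambda_P$ are described by Theorem~\ref{thm:Lambda}, where $\hat N_i\cong(N_i/P)\ast\Z_2$.
\end{proof}

\section{Applications of the normal series}\label{sec:appl}

\subsection{Groups with an admissible action}

\begin{proof}[Proof of Theorem~\ref{thms:general}]
We use Lemma~\ref{lem:permanence} throughout. Let $P$ be a finite subgroup of $G$. The subgroups $N_i\le G$ are boundary amenable, and hence so are the groups $N_i/P$ and $(N_i/P)\ast\Z_2$. By Theorem~\ref{thm:BGH}, the Fouxe-Rabinovitch group with these factors is boundary amenable. By Theorem~\ref{thms:series}, so is $\Lambda_P$.

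It follows that every quotient $\cO_{k+1}/\cO_k$ is boundary amenable. By induction so is $\cO_m$, and therefore so is $\Out(G)$.

The center $Z(G)$ is finite by Lemma~\ref{lem:maximal}, so $G/Z(G)$ is boundary amenable. The result for $\Aut(G)$ now follows from the exact sequence
\[
1\to G/Z(G)\to\Aut(G)\to\Out(G)\to1 .\qedhere
\]
\end{proof}

\subsection{Coxeter groups and buildings}

A finite group of isometries of a complete CAT(0) space has a non-empty convex, hence contractible, fixed set \cite[Corollary II.2.8]{BH}. So the actions in Corollary~\ref{cors:examples}~(2) are admissible. Buildings provide actions of this kind.

\begin{lem}\label{lem:building}
Suppose $G$ has a type-preserving, chamber-transitive action with finite chamber stabilizers on a locally finite building of finite rank. Then $G$ has an admissible action.
\end{lem}

\begin{proof}
Let $X$ be the Davis realization of the building, which is the order complex of the poset of spherical residues. By theorems of Moussong and Davis, it has an invariant complete CAT(0) metric \cite[Theorems 12.3.3 and 18.3.1]{Davis}. A spherical residue has finitely many chambers, so point stabilizers are finite.

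Fix a chamber $c$, and let $Y$ be the finite subcomplex spanned by the spherical residues containing $c$. The residues in a chain have a chamber in common, so by transitivity every orbit meets $Y$. The vertices of $Y$ have distinct types and the action preserves types, so no orbit meets $Y$ twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thms:coxeter} and Corollary~\ref{cors:novikov}]
A Coxeter group $W$ acts freely and transitively, preserving types, on the chambers of the thin building of type $(W,S)$. By Lemma~\ref{lem:building} it has an admissible action, namely the one on its Davis complex. It is boundary amenable by \cite{DJ}. So $\Aut(W)$ and $\Out(W)$ are boundary amenable by Theorem~\ref{thms:general}.

Their subgroups are then boundary amenable too, and satisfy the Novikov conjecture by \cite{Yu,HR,Higson}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cors:examples}]
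In both cases $G$ has an admissible action. In case (1), $G$ is boundary amenable by L\'ecureux's theorem that this holds for groups acting properly on locally finite buildings \cite{Lec}. In case (2), $G$ acts properly and cocompactly on a proper CAT(0) space, and all such groups are boundary amenable by \cite[Section 5.6]{Hadamard}. Theorem~\ref{thms:general} applies in each case.
\end{proof}

\end{document}
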